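\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{crllr}[thrm]{Corollary}
\newtheorem{prpstn}[thrm]{Proposition}
\newtheorem{dfntn}[thrm]{Definition}
\newtheorem{rmrk}[thrm]{Remark}

\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Sharp Range of Well-Posedness for Two-Dimensional Navier-Stokes Equations with Forces of Low Regularity}
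\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The Navier-Stokes equations on a bounded planar domain with forces in $L^q(0,T;W^{-1,p}(\Omega))$ are shown to be globally well posed in the maximal regularity class if and only if $1/p+1/q\le1$. This covers all $1<p,q<\infty$ on $C^3$ domains, and $4/3\le p\le4$ on Lipschitz domains. On the critical line the solution is bounded by a power of the data. Beyond it, the data with a continuum of solutions are dense. For measure-valued forces in $L^q(0,T;M(\Omega))$ the threshold is $q=2$, and it is attained.
\end{abstract}

\section{Introduction}\label{S1}

We consider the Navier-Stokes system
\begin{equation}\label{NS}
\left\{\begin{array}{l}
\partial_ty-\nu\Delta y+(y\cdot\nabla)y+\nabla\mathfrak p=f\ \text{ in }Q=\Omega\times I,\\[1ex]
\div y=0\ \text{ in }Q,\quad y=0\ \text{ on }\Gamma\times I,\quad y(0)=y_0\ \text{ in }\Omega,
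\end{array}\right.
\end{equation}
where $I=(0,T)$, $T<\infty$, and $\Omega\subset\R^2$ is a bounded domain with Lipschitz boundary $\Gamma$. After rescaling $t$ and $y$ we take $\nu=1$.

Casas and Kunisch \cite{CK} proved that \eqref{NS} is uniquely solvable for every $f\in L^q(I;W^{-1,p}(\Omega))$, provided that $\Gamma$ is of class $C^3$ and
\begin{equation}\label{CKrange}
\frac43\le p<2,\qquad q>2p',\qquad\text{where } p'=\frac p{p-1}.
\end{equation}
Their solution is the sum of a finite energy field and a Stokes flow. Two questions arise from this theorem. The first is the true range of exponents. The scaling $y\mapsto\ell^{-1}y(x/\ell,t/\ell^2)$ multiplies the norm of the force by $\ell^{2(1/p+1/q-1)}$, which points to the condition $q\ge p'$. We prove that this condition is necessary and sufficient, and that under it the solution itself has the regularity of the Stokes flow. The second question comes from control by measures \cite{CK2}. For $f\in L^q(I;M(\Omega))$, condition \eqref{CKrange} requires $q>4$. We reach $q=2$, with an estimate that is linear up to a logarithm, and show that uniqueness fails for $q<2$.

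Let us describe the closest earlier work. Our existence proof splits the data into a small part and a part of finite energy. This idea is due to Calder\'on \cite{Cal}. Gallagher and Planchon \cite{GP} used it, together with interpolation, to obtain global solutions and a priori bounds for the unforced equations in $\R^2$ with critical Besov data. Brze\'zniak and Ferrario \cite{BF} adapted it to the torus, for Besov forces in part of the strictly subcritical range. On bounded domains, Riechwald and Schumacher \cite{RS} solved \eqref{NS} in Serrin's classes for small data or short times. Gabel and Tolksdorf \cite{GT} developed the Stokes theory on planar Lipschitz domains that we use. They also proved maximal regularity on the line $q=p'$, for solutions which are already known to be of Leray-Hopf type.

Our non-unique solutions come from an unstable self-similar vortex. This mechanism is due to Jia and \v Sver\'ak \cite{JS}, Vishik \cite{Vis}, and Albritton, Bru\'e and Colombo \cite{ABC}, who also glued their solutions into smooth three-dimensional domains \cite{ABC2}. In two dimensions, non-uniqueness for forces just beyond the scaling threshold was proved by Aoki and Maekawa \cite{AM} in the half plane and by Mengual and Solera \cite{MS} in the whole plane. We add a gluing argument which works in any bounded planar domain and on top of any finite energy flow. It gives a continuum of solutions for a dense set of data.

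Two points are not settled here. We do not decide whether existence, and not only uniqueness and stability, can fail for $q<p'$. We also do not find the optimal power in the a priori bound for $q=p'\ne2$. On $C^3$ domains we show that it lies between $2$ and $\max\{p,p'\}$.

Section \ref{S2} states the main theorem and derives it from two results, which are proved in Sections \ref{S3} and \ref{S4}. Section \ref{S5} treats measure-valued forces. A technical lemma on the convective term is proved in the Appendix.

\medskip\noindent\textbf{NOTATION}\medskip

The same symbols are used for spaces of scalar, vector and matrix valued functions, and $\|\cdot\|_p$ is the spatial $L^p$ norm. Let $L^p_\sigma$ and $\bW_p$ be the closures of $C^\infty_{c,\sigma}=\{\phi\in C_c^\infty(\Omega):\div\phi=0\}$ in $L^p(\Omega)$ and in $W_0^{1,p}(\Omega)$, the latter normed by $\|\nabla\cdot\|_p$. We put $\bH=L^2_\sigma$ and $\bV=\bW_2$. Elements of $W^{-1,p}(\Omega)$ act on $\bW_{p'}$ by restriction. As in \cite{CK}, let
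\begin{gather*}
\bW_{q,p}=\{y\in L^q(I;\bW_p):\partial_ty\in L^q(I;\bW_{p'}')\},\qquad \bW(0,T)=\bW_{2,2},\\
\bB_{p,q}=(\bW_{p'}',\bW_p)_{1-1/q,q}.
\end{gather*}
Then $\bB_{p,q}$ is the space of initial values of $\bW_{q,p}$; see \cite[III.4.10]{Amann}. The Serrin classes and the energy space are
\[
X_p=L^{2p'}(I;L^{2p}_\sigma),\qquad \mE=L^\infty(I;\bH)\cap L^2(I;\bV).
\]
The Gagliardo-Nirenberg inequality $\|v\|_{2p}\le C\|v\|_2^{1/p}\|\nabla v\|_2^{1/p'}$ gives
\begin{equation}\label{EX}
\|v\|_{X_p}\le C\|v\|_\mE\qquad(1<p<\infty),
\end{equation}
with $C$ independent of $T$. We write $(u\otimes v)_{ij}=u_iv_j$, $u\odot v=u\otimes v+v\otimes u$, $(\div F)_i=\sum_j\partial_jF_{ij}$, $x^\perp=(-x_2,x_1)$ and $\nabla^\perp=(-\partial_2,\partial_1)$. The unit disc is denoted by $D$, and we assume that $0\in\Omega$.

\section{Well-Posedness Results}\label{S2}

We first quote the linear theory. See \cite[Section 3]{CK} and its references for $C^3$ domains, and \cite[Sections 1 and 3.4]{GT} for Lipschitz domains.

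\begin{thrm}\label{TStokes}
There is an open interval $J$ with $[\frac43,4]\subset J\subset(1,\infty)$, invariant under $p\mapsto p'$ and equal to $(1,\infty)$ if $\Gamma$ is of class $C^3$, such that the following holds for $p\in J$. The Stokes operator $A_p$ in $L^p_\sigma$ has maximal regularity, and $-A_p$ generates an exponentially stable analytic semigroup $S(t)$. These semigroups agree for different $p$. Moreover $(L^p_\sigma)'=L^{p'}_\sigma$, $A_p'=A_{p'}$, and the domain of $A_p^{1/2}$ is $\bW_p$.

The isomorphism $(A_{p'}^{1/2})':L^p_\sigma\to\bW_{p'}'$ conjugates $A_p$ to the isomorphism $\mA:\bW_p\to\bW_{p'}'$ given by $\langle\mA u,\phi\rangle=\int_\Omega\nabla u:\nabla\phi\,dx$. In particular $S(t)$ extends to $\bW_{p'}'$. For $1<q<\infty$, $f\in L^q(I;\bW_{p'}')$ and $y_0\in\bB_{p,q}$, the function
\begin{equation}\label{flow}
z(t)=S(t)y_0+\int_0^tS(t-\tau)f(\tau)\,d\tau
\end{equation}
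is the unique solution in $\bW_{q,p}$ of $\partial_tz+\mA z=f$, $z(0)=y_0$. With $C$ independent of $T$,
\[
\|z\|_{\bW_{q,p}}\le CN,\qquad N:=\|f\|_{L^q(I;\bW_{p'}')}+\|y_0\|_{\bB_{p,q}}.
\]
\end{thrm}

Analyticity and the description of the square root give, for $p\in J$,
\begin{equation}\label{smooth}
\begin{aligned}
\|S(t)h\|_p+t^{1/2}\|\nabla S(t)h\|_p&\le C\|h\|_p&&(h\in L^p_\sigma),\\
t^{1/2}\|S(t)g\|_p+t\|\nabla S(t)g\|_p&\le C\|g\|_{\bW_{p'}'}&&(g\in\bW_{p'}').
\end{aligned}
\end{equation}
Whenever $(f,y_0)\in L^1(I;\bW_{p'}')\times\bW_{p'}'$ for some $p\in J$, we call \eqref{flow} the \emph{Stokes flow} of $(f,y_0)$. The Stokes flow of $(-\div F,0)$ is denoted by $\mK F$. The next lemma is proved in the Appendix.

\begin{lmm}\label{L}
Let $p,r\in J$, $2<s<\infty$ and $Y=L^s(I;L^{2p}_\sigma)$.

\noindent{\rm(a)} The Stokes flow in Theorem \ref{TStokes} can be written as
\begin{equation}\label{rep}
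z(t)=-\int_{-1}^tS(t-\tau)\div F(\tau)\,d\tau,\qquad\|F\|_{L^q(-1,T;L^p)}\le CN.
\end{equation}
If $q\ge p'$, the integral in \eqref{rep} defines a bounded operator from $L^q(-1,T;L^p)$ to $L^{2q}(I;L^{2p}_\sigma)$, and hence $\bW_{q,p}\subset L^{2q}(I;L^{2p}_\sigma)$. For $q=p'$ the operator norm and $C$ are bounded independently of $T$.

\noindent{\rm(b)} There is $C_0$, independent of $T$, such that
\[
\|\mK(u\otimes w)\|_Y+\|\mK(w\otimes u)\|_Y\le C_0\|u\|_{X_r}\|w\|_Y.
\]

\noindent{\rm(c)} For $u_1,u_2\in X_r$, the map $w\mapsto w-\mK(u_1\otimes w+w\otimes u_2)$ is an isomorphism of $Y$. Its inverse has norm at most $C\exp\big(C(\|u_1\|_{X_r}+\|u_2\|_{X_r})^{2r'}\big)$.
\end{lmm}

\begin{dfntn}
Let $z$ be the Stokes flow of $(f,y_0)$. A \emph{mild solution} of \eqref{NS} is a field $y$, lying in $L^2(I;L^{2p})$ for some $p\in J$, such that
\begin{equation}\label{mild}
y=z+\mK(y\otimes y).
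\end{equation}
For $(f,y_0)\in L^q(I;W^{-1,p}(\Omega))\times\bB_{p,q}$, a \emph{variational solution} is a field $y\in\bW_{q,p}\cap L^{2q}(I;L^{2p})$ such that $y(0)=y_0$ and, for a.a.\ $t\in I$,
\[
\langle\partial_ty,\phi\rangle+\int_\Omega(\nabla y-y\otimes y):\nabla\phi\,dx=\langle f,\phi\rangle\qquad\forall\phi\in\bW_{p'}.
\]
\end{dfntn}

By Theorem \ref{TStokes}, the variational solutions are exactly the mild solutions in $L^{2q}(I;L^{2p})$. For $q\ge p'$, Lemma \ref{L}(a) shows that every element of $\bW_{q,p}$ has this integrability. The pressure is recovered from de Rham's theorem as in \cite[Section 3]{CK}. We can now state the main result.

\begin{thrm}\label{TMain}
Let $p\in J$ and $1<q<\infty$.

\noindent{\rm(a)} Let $\frac1p+\frac1q\le1$. For every $(f,y_0)\in L^q(I;W^{-1,p}(\Omega))\times\bB_{p,q}$, system \eqref{NS} has exactly one variational solution $y\in\bW_{q,p}$, and $y$ depends real-analytically on $(f,y_0)$. There is $\gamma=\gamma(p,\Omega)\ge2$ such that
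\begin{align}
\|y\|_{\bW_{q,p}}&\le C(N+N^\gamma)&&\text{if }q=p',\label{poly}\\
\|y\|_{\bW_{q,p}}&\le CN\exp(CN^{\gamma p'})&&\text{if }q>p'.\label{expo}
\end{align}
The constant in \eqref{poly} is independent of $T$. If $\Gamma$ is of class $C^3$, every $\gamma>\max\{p,p'\}$ is admissible.

\noindent{\rm(b)} Let $\frac1p+\frac1q>1$. The data for which \eqref{NS} has a continuum of variational solutions are dense in $L^q(I;W^{-1,p}(\Omega))\times\bB_{p,q}$. Furthermore, there are solutions $y_k\in C_c^\infty(Q)$, with $y_k(0)=0$ and forces $f_k\in C_c^\infty(Q)$, such that $f_k\to0$ in $L^q(I;W^{-1,p}(\Omega))$ and $\|y_k\|_{\bW_{q,p}}\to\infty$.
\end{thrm}

The proof rests on two results. By the first one and Lemma \ref{L}(b), system \eqref{NS} has a solution in $X_p$ if and only if the Stokes flow lies in $X_p$, whatever the size of the data.

\begin{thrm}\label{TSerrin}
Let $p,r\in J$.

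\noindent{\rm(a)} For every $z\in X_p$, equation \eqref{mild} has exactly one solution $y\in X_p$.

\noindent{\rm(b)} There are $\eps,C>0$, independent of $T$, with the following property. Let $z=z_1+z_2$, where $z_2\in X_p\cap X_r$ satisfies $\|z_2\|_{X_r}\le\eps$, and $z_1$ is the Stokes flow of $(g_1+g_2,v_0)$ with
\[
N_1:=\|v_0\|_\bH+\|g_1\|_{L^1(I;\bH)}+\|g_2\|_{L^2(I;\bV')}<\infty.
\]
Then $\|y\|_{X_p}\le2\|z_2\|_{X_p}+CN_1$.
\end{thrm}

For the second result, given $\beta>0$ and a radial function $\Psi\in C_c^\infty(D)$, set
\[
\bar u(x,t)=\beta t^{-1/2}(\nabla^\perp\Psi)(x/\sqrt t),\qquad\bar f=\partial_t\bar u-\Delta\bar u.
\]
Since $\Psi$ is radial, $\div(\bar u\otimes\bar u)$ is a gradient. We have $\bar f=\nabla^\perp[t^{-1}\Theta(x/\sqrt t)]$ with $\Theta\in C_c^\infty(D)$. Hence, for small $t$ and $1<p<\infty$,
\begin{equation}\label{ubar}
\|\bar u(t)\|_{2p}^2+\|\nabla\bar u(t)\|_p+\|\bar f(t)\|_{W^{-1,p}}\le Ct^{-1/p'},\qquad\|\bar f(t)\|_1\le Ct^{-1/2}.
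\end{equation}

\begin{prpstn}\label{PNon}
One can choose $\beta$ and $\Psi$ so that the following holds. Let $y^*\in\bW(0,T)$ be the solution of \eqref{NS} with data $(f^*,y_0)\in L^2(I;H^{-1}(\Omega))\times\bH$. For all sufficiently small $t_0>0$, system \eqref{NS} with initial value $y_0$ and force
\begin{equation}\label{force}
f=f^*+1_{(0,t_0)}\big(\bar f+\div(\bar u\odot y^*)\big)
\end{equation}
has a continuum of mild solutions. They belong to $L^s(I;L^r)$ whenever $r<\infty$ and $\frac1s+\frac1r>\frac12$.
\end{prpstn}

\begin{proof}[Proof of Theorem \ref{TMain}]
\emph{(i) Well-posedness for $q\ge p'$.} Put $Y=L^{2q}(I;L^{2p}_\sigma)\subset X_p$. By Lemma \ref{L}(a), $\Phi(y)=y-\mK(y\otimes y)$ is a continuous polynomial map of $Y$ into itself. Given $z\in Y$, Theorem \ref{TSerrin} provides a unique $y\in X_p$ with $\Phi(y)=z$. By Lemma \ref{L}(c), the linear equation $w-\mK(y\otimes w)=z$ has a solution in $Y$, and only one solution in $X_p$. Therefore $y\in Y$, and
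\begin{equation}\label{Ybound}
\|y\|_Y\le C\exp\big(C\|y\|_{X_p}^{2p'}\big)\|z\|_Y.
\end{equation}
So $\Phi$ is a bijection of $Y$. Its derivative $w\mapsto w-\mK(y\odot w)$ is an isomorphism by Lemma \ref{L}(c), so $\Phi^{-1}$ is real-analytic.

Now let $z$ be the Stokes flow of $(f,y_0)$. Then $\|z\|_Y\le CN$, and $y=\Phi^{-1}(z)$ is the unique variational solution. By \eqref{mild} and Theorem \ref{TStokes}, it depends analytically on the data in the norm of $\bW_{q,p}$, and
\begin{equation}\label{WY}
\|y\|_{\bW_{q,p}}\le C\big(N+\|y\|_Y^2\big).
\end{equation}

\emph{(ii) The estimates.} Let $q=p'$. Take $F$ from \eqref{rep}, and put $m(t)=\|F(t)\|_p$ and $M=\|m\|_{L^{p'}(-1,T)}\le CN$. We may assume $M>0$. Suppose that $p\ne2$, and choose $r\in J$ such that $p$ lies strictly between $r$ and $2$. For $\lambda>0$ let
\[
\Sigma=\{(x,t):|F(x,t)|\le\lambda m(t)^{p'}\}.
\]
Set $F_1=1_\Sigma F$ if $p<2$, and $F_1=F-1_\Sigma F$ if $p>2$. Let $F_2=F-F_1$. In both cases, wherever $m\ne0$,
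\[
|F_1|^2\le(\lambda m^{p'})^{2-p}|F|^p,\qquad|F_2|^r\le(\lambda m^{p'})^{r-p}|F|^p.
\]
Since $p'(\rho-p)+p=p'(\rho-1)$ for every $\rho$, integration yields
\[
\|F_1\|_{L^2(-1,T;L^2)}^2\le\lambda^{2-p}M^{p'},\qquad\|F_2\|_{L^{r'}(-1,T;L^r)}^{r'}\le\lambda^{\frac{r-p}{r-1}}M^{p'}.
\]
Choose $\lambda$ so that the last quantity equals a small constant $\delta$. Then
\[
\|F_1\|_{L^2(-1,T;L^2)}^2\le C_\delta M^\gamma,\qquad\gamma=\frac{p(2-r)}{p-r}>2.
\]
If $p=2$, take $F_1=F$, $F_2=0$ and $r=\gamma=2$.

Let $z_j$ be given by \eqref{rep} with $F_j$ in place of $F$. By Lemma \ref{L}(a), $\|z_2\|_{X_p}\le CN$, and $\|z_2\|_{X_r}\le\eps$ if $\delta$ is small enough. On $I$, the field $z_1$ is the Stokes flow of $(-\div F_1,z_1(0))$, and the energy inequality gives $\|z_1(0)\|_2\le\|F_1\|_{L^2(-1,0;L^2)}$. Theorem \ref{TSerrin}(b) therefore shows that
\begin{equation}\label{Xbound}
\|y\|_{X_p}^2\le C(N^2+N^\gamma).
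\end{equation}
With \eqref{WY} this proves \eqref{poly}. If $J=(1,\infty)$, we let $r\to1$ for $p<2$ and $r\to\infty$ for $p>2$. Then $\gamma$ tends to $\max\{p,p'\}$.

For $q>p'$, the norm of the data for the exponent $p'$ is at most $CN$. So \eqref{Xbound} still holds, and \eqref{expo} follows from \eqref{Ybound} and \eqref{WY}.

\emph{(iii) Non-uniqueness for $q<p'$.} The pairs $(f^*,y_0)\in C_c^\infty(Q)\times C^\infty_{c,\sigma}$ are dense in the space of data. By \eqref{EX} and \eqref{ubar}, $y^*$ and $\bar u$ belong to $L^{2q}(0,t_0;L^{2p})$, and $\bar f\in L^q(0,t_0;W^{-1,p})$. Hence the force \eqref{force} tends to $f^*$ in $L^q(I;W^{-1,p})$ as $t_0\to0$. The solutions of Proposition \ref{PNon} lie in $L^{2q}(I;L^{2p})$, so they are variational solutions.

\emph{(iv) Unboundedness for $q<p'$.} We use a vortex which is carried around by a rigid rotation. Let $U_j=\nabla^\perp\Psi_j$ with radial $\Psi_j\in C_c^\infty(D)$, $j=1,2$, where $\Psi_1=|x|^2/2$ for $|x|\le\frac34$, and $\Psi_2\ne0$ is supported in $\{|x|<\frac14\}$. Fix $0\ne\eta\in C_c^\infty(0,1)$. For $M\ge1$ let $c(t)$ solve $c'=M\eta c^\perp$ with $|c|=\frac12$, and set
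\[
y=M\eta\,[U_1+U_2(\cdot-c)],\qquad f=M\nabla^\perp(\eta'-\eta\Delta)[\Psi_1+\Psi_2(\cdot-c)].
\]
The fields $(U_j\cdot\nabla)U_j$ are gradients. Up to these, $\partial_ty-\Delta y+(y\cdot\nabla)y-f$ equals
\[
M^2\eta^2\big[(\xi^\perp\cdot\nabla)U_2+U_2^\perp\big](\xi)=-2M^2\eta^2\nabla\Psi_2(\xi),\qquad\xi=x-c,
\]
which is a gradient too. So $y$ solves the Navier-Stokes equations in $D\times(0,1)$, and $f=\div F$ with $|F|\le CM$.

The solenoidal field $\phi=((c^\perp\cdot\nabla)U_2)(\cdot-c)$ has a constant positive $L^2$ norm and bounded derivatives, and $\partial_ty=-M^2\eta^2\phi+O(M)$. Now replace $y$ by $y^\ell=\ell^{-1}y(x/\ell,t/\ell^2)$ with small $\ell$, and call the force $f^\ell$. Testing $\partial_ty^\ell$ with $\phi(x/\ell,t/\ell^2)$, we obtain for large $M$
\begin{equation}\label{infl}
\|f^\ell\|_{L^q(I;W^{-1,p})}\le CM\ell^\kappa,\qquad\|\partial_ty^\ell\|_{L^q(I;\bW_{p'}')}\ge C^{-1}M^2\ell^\kappa,
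\end{equation}
where $\kappa=2(\frac1p+\frac1q-1)>0$. It remains to take $M=\ell^{-2\kappa/3}$ and $\ell\to0$.
\end{proof}

The theorem of \cite{CK} allows an additional finite energy part in the initial value. It extends to the whole range as follows.

\begin{crllr}
Let $p\in J$, $p'\le q<\infty$, $f\in L^2(I;H^{-1})+L^q(I;W^{-1,p})$ and $y_0\in\bH+\bB_{p,q}$. Then \eqref{NS} has a unique mild solution in $\mathcal Y=\bW(0,T)+\bW_{q,p}$. Its norm is bounded by a nondecreasing function of the norm of the data which vanishes at zero.
\end{crllr}

\begin{proof}
Let $u\in\bW_{q,p}$ be the solution for the second summands of the data. Let $v\in\bW(0,T)$ be the solution of \eqref{veq} below, with $r=p$, for the first summands. Then $y=u+v$ solves \eqref{mild}. The bound follows from Theorem \ref{TMain}, \eqref{vbound} and \eqref{vprime}. Uniqueness holds because $\mathcal Y\subset X_p$.
\end{proof}

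\begin{rmrk}
\rm (1) For $q=p'$, estimate \eqref{infl} holds with $\kappa=0$. So \eqref{poly} fails for every $\gamma<2$.

(2) If $\Gamma$ is of class $C^3$, $p<2$ and $q\ge p'$, uniqueness needs no assumption on $\partial_ty$. Indeed, Sobolev's inequality gives $L^q(I;\bW_p)\subset X_r$ with $r=p/(2-p)$. A distributional solution in $L^q(I;\bW_p)$ thus has $y\otimes y\in L^{p'/2}(I;L^p)$. It is therefore a mild solution, and Theorem \ref{TSerrin}(a) applies in $X_r$.
\end{rmrk}

\section{Proof of Theorem \ref{TSerrin}}\label{S3}

\emph{(i) Uniqueness.} The difference $w$ of two solutions $y_1,y_2\in X_p$ satisfies $w=\mK(y_1\otimes w+w\otimes y_2)$. By Lemma \ref{L}(c), $w=0$.

\emph{(ii) The part of finite energy.} Let $u\in X_r$, and let $z_1,g_1,g_2,v_0,N_1$ be as in part (b). We claim that there is $v\in\mE$ with
\begin{gather}
v=z_1+\mK(v\otimes v+u\odot v),\label{veq}\\
\|v\|_\mE\le C\exp\big(C\|u\|_{X_r}^{2r'}\big)N_1,\label{vbound}
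\end{gather}
where $C$ is independent of $T$. Consider the Galerkin approximations $v_k$ of
\[
\partial_tv+\mA v+\div(v\otimes v+u\odot v)=g_1+g_2,\qquad v(0)=v_0,
\]
in the basis of eigenfunctions of $A_2$. The inequalities of H\"older, Gagliardo-Nirenberg and Young give
\[
\Big|\int_\Omega(u\odot v_k):\nabla v_k\Big|\le C\|u\|_{2r}\|v_k\|_2^{1/r'}\|\nabla v_k\|_2^{1+1/r}\le\tfrac14\|\nabla v_k\|_2^2+C\|u\|_{2r}^{2r'}\|v_k\|_2^2.
\]
Since $\int_\Omega(v_k\otimes v_k):\nabla v_k=0$, we obtain
\[
\frac d{dt}\|v_k\|_2^2+\|\nabla v_k\|_2^2\le C\|u\|_{2r}^{2r'}\|v_k\|_2^2+2\|g_1\|_2\|v_k\|_2+2\|g_2\|_{\bV'}^2.
\]
By Gronwall's inequality, $v_k$ exists on $I$ and satisfies \eqref{vbound}. Applying \eqref{EX} with the exponents $2$ and $r'$, we get
\begin{equation}\label{vprime}
\|v_k\otimes v_k+u\odot v_k\|_{L^2(Q)}\le C\big(\|v_k\|_\mE+\|u\|_{X_r}\big)\|v_k\|_\mE.
\end{equation}
Hence $\partial_tv_k$ is bounded in $L^1(I;\bV')$. By \cite[Corollary 4]{Simon}, a subsequence converges strongly in $L^2(Q)$ and weakly$^*$ in $\mE$. Its limit $v$ is a weak solution and satisfies \eqref{vbound} and \eqref{vprime}. Testing with the eigenfunctions gives \eqref{veq}. If $g_1=0$, then \eqref{vprime} also shows that $v\in\bW(0,T)$.

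\emph{(iii) The small part.} Let $C_0$ be a constant for which Lemma \ref{L}(b) holds with both $Y=X_r$ and $Y=X_p$, and put $\eps=1/(8C_0)$. The map $u\mapsto z_2+\mK(u\otimes u)$ is a contraction of the closed ball of radius $2\eps$ in $X_r$. Let $u$ be its fixed point. The operator $\Lambda w=\mK(u\otimes w)$ has norm at most $\frac12$ in both $X_r$ and $X_p$. Therefore $u=\sum_{j\ge0}\Lambda^jz_2$ belongs to $X_p$, and $\|u\|_{X_p}\le2\|z_2\|_{X_p}$.

\emph{(iv) Conclusion.} With $u$ from (iii) and $v$ from (ii), the field $y=u+v$ solves \eqref{mild}. The estimate in (b) follows from \eqref{EX} and \eqref{vbound}. For (a), take $r=p$ and write $z=z_1+z_2$, where $z_1\in C_c^\infty(Q)$ is solenoidal and $\|z_2\|_{X_p}\le\eps$. This is possible by density, and $z_1$ is the Stokes flow of $(\partial_tz_1+\mA z_1,0)$. \qed

\section{Proof of Proposition \ref{PNon}}\label{S4}

We shall write the equation for a perturbation of $y^*+\bar u$ in terms of its stress. In the whole plane, the linear part of this equation is surjective and has a nontrivial kernel. These two properties survive the passage to $\Omega$ and the addition of the nonlinear term. Functions are complex valued in steps (i)--(iii).

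\emph{(i) An unstable vortex.} For $n\ge2$ let $L^2_n$ be the space of functions in $L^2(\R^2)$ of the form $g(|\xi|)e^{in\theta}$, where $\theta$ is the polar angle. For $\omega\in L^2_n$ let $v_\omega$ be the unique solenoidal field with
\[
\curl v_\omega=\omega,\qquad\nabla v_\omega\in L^2(\R^2),\qquad\int_Dv_\omega=0.
\]
By uniqueness, $O_\theta^{-1}v_\omega(O_\theta\xi)=e^{in\theta}v_\omega(\xi)$ for each rotation $O_\theta$. Conversely, any field with this symmetry has mean zero on $D$, because the eigenvalues of $O_\theta$ are $e^{\pm i\theta}$. In particular, $v_\omega$ is the Biot-Savart velocity when $\omega$ has compact support. Also, a solenoidal field in $L^2(\R^2)$ with curl $\omega$ has this symmetry, and so equals $v_\omega$.

We use the following form of Vishik's theorem, proved by Castro, Faraco, Mengual and Solera \cite[Sections 2--4]{CFMS}. \emph{There are a radial $\bar\omega\in C_c^\infty(\R^2)$ with mean zero and velocity $U$, an integer $n\ge2$, a number $\lambda_0$ with $\Re\lambda_0>0$, and a compactly supported $0\ne\omega_0\in L^2_n$, such that}
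\begin{equation}\label{euler}
\lambda_0\omega_0+U\cdot\nabla\omega_0+v_{\omega_0}\cdot\nabla\bar\omega=0.
\end{equation}
After a dilation, $\bar\omega$ is supported in $D$. As its mean is zero, $U=\nabla^\perp\Psi$ with a radial $\Psi\in C_c^\infty(D)$. This is the function $\Psi$ of the proposition.

\emph{(ii) Adding viscosity.} We follow the perturbation argument of \cite{Vis,ABC}. The operator $L=\Delta+\frac12(1+\xi\cdot\nabla)$ generates the contraction semigroup
\[
(e^{\sigma L}g)(\xi)=e^{\sigma/2}\big(e^{(e^\sigma-1)\Delta}g\big)(e^{\sigma/2}\xi)
\]
on $L^2(\R^2)$, and this semigroup preserves $L^2_n$. On $L^2_n$, the operator $U\cdot\nabla$ is multiplication by the smooth, bounded, purely imaginary function $in\Psi'(|\xi|)/|\xi|$. Hence, for $\eps\ge0$ and $\Re\lambda>0$, the resolvent
\[
R_\eps(\lambda)=(\lambda-\eps L+U\cdot\nabla)^{-1}
\]
exists on $L^2_n$ and has norm at most $1/\Re\lambda$. For $g\in C_c^\infty\cap L^2_n$ we have $R_\eps g-R_0g=\eps R_\eps LR_0g$. So $R_\eps(\lambda)\to R_0(\lambda)$ strongly as $\eps\to0$, locally uniformly in $\lambda$. The operator $\mC\omega=-v_\omega\cdot\nabla\bar\omega$ is compact on $L^2_n$ by Rellich's theorem. Consequently $R_\eps(\lambda)\mC\to R_0(\lambda)\mC$ in norm, locally uniformly in $\lambda$.

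The operator $1-R_0(\lambda)\mC$ is invertible for large real $\lambda$, and by \eqref{euler} it is not injective at $\lambda_0$. By the analytic Fredholm theorem, it is invertible on the boundary of a small disc around $\lambda_0$. On this circle, $(1-R_\eps\mC)^{-1}$ is then bounded uniformly for small $\eps$. If these inverses existed in the whole disc for a sequence $\eps\to0$, the maximum principle would bound them at $\lambda_0$, and $1-R_0(\lambda_0)\mC$ would be injective. Hence there are $\eps>0$, $\lambda$ with $\Re\lambda>0$, and $0\ne\omega\in L^2_n$ with $\omega=R_\eps(\lambda)\mC\omega$. We fix $\beta=1/\eps$ and $\sG_*=\beta U\odot v_\omega$. Then
\begin{equation}\label{eig}
(\beta\lambda-L)\omega=-\beta(U\cdot\nabla\omega+v_\omega\cdot\nabla\bar\omega)=-\curl\div\sG_*.
\end{equation}
In particular $\sG_*\ne0$.

\emph{(iii) The linear problem in the plane.} Let $\mathbb P$ be the Helmholtz projection in $\R^2$. On matrix fields in $L^2(D)$, extended by zero, define
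\[
k(\sigma)\sG=-\beta U\odot e^{\sigma L}\mathbb P\div\sG,\qquad\hat k(\zeta)=\int_0^\infty e^{-\zeta\sigma}k(\sigma)\,d\sigma.
\]
For $\sigma>0$, the operator $k(\sigma)$ has an integral kernel which is smooth in all variables, and $\|k(\sigma)\|\le C(e^\sigma-1)^{-1/2}$. So $\hat k(\zeta)$ is compact and holomorphic for $\Re\zeta>0$. It tends to zero as $\zeta\to+\infty$ and, by the Riemann-Lebesgue lemma, along vertical lines.

Put $\zeta_0=\beta\lambda+\frac12$. We claim that
\begin{equation}\label{kernel}
\hat k(\zeta_0)\sG_*=\sG_*.
\end{equation}
The field $\tilde v=-\int_0^\infty e^{-\zeta_0\sigma}e^{\sigma L}\mathbb P\div\sG_*\,d\sigma$ is solenoidal and square integrable. Since $\curl e^{\sigma L}=e^{\sigma/2}e^{\sigma L}\curl$, equation \eqref{eig} gives $\curl\tilde v=\omega$. By (i), $\tilde v=v_\omega$, which proves \eqref{kernel}.

By the analytic Fredholm theorem, $1-\hat k(\zeta)$ is invertible outside a discrete subset of $\{\Re\zeta>0\}$. Fix $a\in(0,\Re\zeta_0)$ such that the line $\Re\zeta=a$ avoids this set. The inverse is then uniformly bounded on that line.

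Let $t_0\le1$ be so small that $P=\{(x,t):|x|<\sqrt t,\ 0<t<t_0\}$ is contained in $Q$. Let $Z$ be the space of matrix fields with
\[
\|G\|_Z=\|t^{-a}G\|_{L^2(\Omega\times(0,t_0))}<\infty,
\]
and let $Z_P$ be the subspace of fields vanishing outside $P$. For $G\in Z_P$ set
\[
\mK_{\R^2}G(t)=-\int_0^te^{(t-t')\Delta}\mathbb P\div G(t')\,dt',\qquad\mT G=\bar u\odot\mK_{\R^2}G.
\]
Substitute $G(x,t)=t^{-1}\sG(x/\sqrt t,\tau)$ with $\tau=\log t$, and $t'=te^{-\sigma}$. Then $\|G\|_Z$ becomes the norm of $e^{-a\tau}\sG$ in $L^2(-\infty,\log t_0;L^2(D))$, and $\mT$ becomes the convolution
\[
\sG\mapsto\int_0^\infty k(\sigma)\sG(\tau-\sigma)\,d\sigma.
\]
On the whole line $\tau\in\R$, with the same weight, the identity minus this convolution is invertible by Plancherel's theorem. The convolution involves only past values of $\sG$. So extending by zero, inverting and restricting gives a right inverse $\mR$ of $1-\mT$ on $Z_P$, with norm bounded independently of $t_0$. It maps real fields to real fields, since $k$ is real.

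By \eqref{kernel}, the field $t^{\zeta_0-1}\sG_*(x/\sqrt t)$ is fixed by $\mT$. It lies in $Z_P$ because $\Re\zeta_0>a$. Taking its real or imaginary part and normalizing, we obtain a real $G_0\in Z_P$ with
\[
\mT G_0=G_0,\qquad\|G_0\|_Z=1.
\]

\emph{(iv) Passing to $\Omega$.} From now on, constants are independent of $t_0$. For $G\in Z$, the field $w=\mK G$ satisfies $\frac d{dt}\|w\|_2^2+\|\nabla w\|_2^2\le\|G\|_2^2$. In particular $t^{-2a}\|w(t)\|_2^2\to0$ as $t\to0$. Multiplying by $t^{-2a}$ and integrating, we get
\[
t^{-2a}\|w(t)\|_2^2+\int_0^t\tau^{-2a}\Big(\frac{2a}\tau\|w\|_2^2+\|\nabla w\|_2^2\Big)d\tau\le\|G\|_Z^2.
\]
With \eqref{EX} and $|\bar u|\le Ct^{-1/2}$, this gives
\begin{equation}\label{weight}
\|t^{-a}\mK G\|_{L^4(\Omega\times(0,t_0))}+\|\bar u\odot\mK G\|_Z\le C\|G\|_Z.
\end{equation}
Thus $\mT_\Omega G=\bar u\odot\mK G$ defines a bounded operator from $Z$ to $Z_P$. We claim that, for small $t_0$,
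\begin{equation}\label{compare}
\|\mT G-\mT_\Omega G\|_Z\le C\sqrt{t_0}\,\|G\|_Z\qquad\forall G\in Z_P.
\end{equation}

Fix $\rho>0$ and $\chi\in C_c^\infty(\Omega)$ with $\chi=1$ on $\{|x|\le2\rho\}$, and let $t_0\le\rho^2$. Put
\[
h=-\Delta^{-1}\curl\div G,\qquad\psi(t)=\int_0^te^{(t-t')\Delta}h(t')\,dt'.
\]
Then $h\in L^2(\R^2\times(0,t_0))$, $\nabla^\perp h=-\mathbb P\div G$ and $\nabla^\perp\psi=\mK_{\R^2}G$. Away from the origin, the Oseen kernel of $e^{t\Delta}\partial_i\partial_j\Delta^{-1}$ and its gradient are bounded by $C|x|^{-2}$ and $C|x|^{-3}$, uniformly in $t\ge0$. Since $G(t)$ is supported in $\{|x|\le\rho\}$, for $|x|\ge2\rho$ we have
\[
|h(x,t)|+|\psi(x,t)|+|\nabla\psi(x,t)|\le C\Big(\|G(t)\|_1+\int_0^t\|G\|_1\,dt'\Big).
\]
The function $e=(\chi-1)h-2\nabla\chi\cdot\nabla\psi-\psi\Delta\chi$ vanishes for $|x|<2\rho$. Using $\|G(t)\|_1\le C\sqrt{t_0}\|G(t)\|_2$ and $t^{-a}\int_0^t\|G\|_2\,dt'\le\|G\|_Z$, we find $\|e\|_Z\le C\sqrt{t_0}\|G\|_Z$.

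The field $\tilde w=\nabla^\perp(\chi\psi)$ belongs to $\bW(0,t_0)$, vanishes at $t=0$, and satisfies $\partial_t\tilde w-\Delta\tilde w=\nabla^\perp(h+e)$. On solenoidal test functions this right hand side equals $-\div(G+E)$, where $E=\big(\begin{smallmatrix}0&e\\-e&0\end{smallmatrix}\big)$. Hence $\tilde w=\mK(G+E)$. On $P$ we have $\tilde w=\mK_{\R^2}G$. Therefore $\mT G-\mT_\Omega G=\mT_\Omega E$, and \eqref{compare} follows from \eqref{weight}.

\emph{(v) The nonlinear problem.} We look for solutions $G\in Z$ of
\begin{equation}\label{Geq}
G=(\bar u+y^*)\odot\mK G+\mK G\otimes\mK G.
\end{equation}
Write $G'=1_PG$ and $G''=G-G'$, and define
\begin{gather*}
\mT_0G=\mT G'+\mT_\Omega G'',\qquad\mR_0G=G''+\mR(G'+\mT_\Omega G''),\\
\mD G=(\mT_\Omega-\mT)G'+y^*\odot\mK G+\mK G\otimes\mK G.
\end{gather*}
Then \eqref{Geq} reads $(1-\mT_0)G=\mD G$. Moreover $(1-\mT_0)G_0=0$, $(1-\mT_0)\mR_0=1$ and $\|\mR_0\|\le C$. We have $\mD0=0$. By \eqref{weight} and \eqref{compare}, the Lipschitz constant of $\mD$ on the ball $\|G\|_Z\le2\alpha_0$ is at most
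\[
C\big(\sqrt{t_0}+\|y^*\|_{L^4(\Omega\times(0,t_0))}+\alpha_0\big).
\]
So, if $t_0$ and $\alpha_0$ are small, $\mR_0\mD$ has Lipschitz constant at most $\frac12$ on this ball. For each $|\alpha|\le\alpha_0$ the equation
\[
G_\alpha=\alpha G_0+\mR_0\mD G_\alpha
\]
then has a solution, and $G_\alpha$ satisfies \eqref{Geq}. The field $w_\alpha=\mK G_\alpha\in\bW(0,t_0)$ determines $G_\alpha$ through \eqref{Geq}, and $G_\alpha$ determines $\alpha$. Hence the $w_\alpha$ are pairwise distinct.

Put $y_\alpha=y^*+\bar u+w_\alpha$ on $(0,t_0]$. Since $y_\alpha(t_0)\in\bH$, we can continue $y_\alpha$ to $(t_0,T)$ by the finite energy solution with force $f^*$. By \eqref{Geq}, and because $\div(\bar u\otimes\bar u)$ is a gradient, $y_\alpha$ satisfies the equations with the force \eqref{force}. By \eqref{ubar} and \eqref{EX}, $y_\alpha\in\bW_{2,4/3}\cap L^4(I;L^{8/3})$. Also $y_\alpha(0)=y_0$, since $\bar u(t)\to0$ in $L^{4/3}$. Thus $y_\alpha$ is a variational solution for the exponents $(p,q)=(\frac43,2)$, and hence a mild solution. The stated integrability follows from \eqref{EX} and $\|\bar u(t)\|_r=Ct^{1/r-1/2}$. \qed

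\section{Measure-Valued Forces}\label{S5}

Let $M(\Omega)$ be the dual of $C_0(\Omega)$. We denote by $L^q(I;M(\Omega))$ the space of weakly$^*$ measurable functions $f$ with $\|f(\cdot)\|_M\in L^q(I)$. By Pettis' theorem it embeds in $L^q(I;W^{-1,p}(\Omega))$ for $1<p<2$. Theorem \ref{TMain} therefore covers all $q>2$, but the endpoint $q=2$ needs a separate argument.

\begin{thrm}
Let $f\in L^2(I;M(\Omega))$ have norm $N$, and let $y_0\in\bH$. Then \eqref{NS} has exactly one mild solution $y\in L^4(Q)$. It belongs to $\bW_{2,p}$ for all $p\in J$ with $p<2$, and
\begin{equation}\label{logb}
\|y\|_{L^4(Q)}\le C\big(\|y_0\|_2+N\sqrt{\log(2+N)}\big),
\end{equation}
with $C$ independent of $T$. In contrast, there is a force in $\bigcap_{q<2}L^q(I;L^1(\Omega))$ for which \eqref{NS} with $y_0=0$ has a continuum of mild solutions in $\bigcap_{s<4}L^s(I;L^4)$.
\end{thrm}

\begin{proof}
For $\phi\in\bW_4$, estimate \eqref{smooth} gives
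\[
\|S(t)\phi\|_\infty\le C\|S(t)\phi\|_4^{1/2}\|\nabla S(t)\phi\|_4^{1/2}\le Ct^{-1/4}\|\phi\|_4.
\]
By duality, $\|S(t)\mu\|_{4/3}\le Ct^{-1/4}\|\mu\|_M$ for $\mu\in M(\Omega)$. Using \eqref{smooth} again, then Sobolev's and H\"older's inequalities, we obtain
\begin{equation}\label{meas}
\|\nabla S(t)\mu\|_{4/3}+\|S(t)\mu\|_4\le Ct^{-3/4}\|\mu\|_M,\qquad\|S(t)\mu\|_2\le Ct^{-1/2}\|\mu\|_M.
\end{equation}
By the Hardy-Littlewood-Sobolev inequality in time, the Stokes flow of $(f,0)$ has norm at most $CN$ in $X_2=L^4(I;L^4_\sigma)$. The Stokes flow of $(0,y_0)$ lies in $X_2$ by \eqref{EX}. Theorem \ref{TSerrin}(a) gives existence and uniqueness. Since $y\otimes y\in L^2(Q)$ and $\bW(0,T)\subset\bW_{2,p}$, Theorem \ref{TStokes} gives $y\in\bW_{2,p}$.

To prove \eqref{logb} we use Theorem \ref{TSerrin}(b) with $p=r=2$ and $v_0=y_0$. Fix a small $\delta>0$. If $N^4\le\delta$, we let $z_2$ be the Stokes flow of $(f,0)$, and \eqref{logb} follows. Otherwise put $m(t)=\|f(t)\|_M$. Where $m\ne0$, define the time-dependent quantities
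\begin{gather*}
\tau_1=\frac{N^2}{m^2},\qquad\tau_2=\frac\delta{N^2m^2}<\tau_1,\\
g_1=S(\tau_1)f,\qquad g_2=(S(\tau_2)-S(\tau_1))f,\qquad g_3=f-S(\tau_2)f.
\end{gather*}
Where $m=0$, let $g_j=0$. By \eqref{meas}, $\|g_1\|_2\le Cm^2/N$, so that $\|g_1\|_{L^1(I;\bH)}\le CN$.

For $g_2$ we expand in eigenfunctions of $A_2$ and use
\[
\frac{(e^{-\tau_2\lambda}-e^{-\tau_1\lambda})^2}\lambda\le\frac{e^{-2\tau_2\lambda}-e^{-2\tau_1\lambda}}\lambda=2\int_{\tau_2}^{\tau_1}e^{-2\sigma\lambda}\,d\sigma\qquad(\lambda>0).
\]
This yields
\[
\|g_2(t)\|_{\bV'}^2\le2\int_{\tau_2}^{\tau_1}\|S(\sigma)f(t)\|_2^2\,d\sigma\le Cm(t)^2\log(N^4/\delta).
\]
Hence $\|g_2\|_{L^2(I;\bV')}\le CN\sqrt{\log(2+N)}$.

Finally, $g_3=\int_0^{\tau_2}\mA S(\sigma)f\,d\sigma$, so \eqref{meas} gives $\|g_3\|_{\bW_4'}\le C\tau_2^{1/4}m$. Since $\int_I\tau_2m^4\,dt=\delta$, the Stokes flow $z_2$ of $(g_3,0)$ satisfies
\[
\|z_2\|_{X_2}\le C\|z_2\|_{L^4(I;\bW_{4/3})}\le C\delta^{1/4}.
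\]
For small $\delta$ this is at most $\eps$, and it is also at most $CN$. Theorem \ref{TSerrin}(b) now gives \eqref{logb}.

The last assertion is Proposition \ref{PNon} with $f^*=0$ and $y_0=0$, combined with \eqref{ubar}.
\end{proof}

For $1<q<2$, estimate \eqref{meas} places the Stokes flow of a force in $L^q(I;M(\Omega))$ in $L^s(I;L^4)$ with $\frac1s=\frac1q-\frac14$. Since $s<4$, uniqueness fails in the natural class for each such $q$. The radial solutions $\lambda\eta(t)\nabla^\perp\Psi$, whose forces are linear in $\lambda$, show that \eqref{logb} is optimal up to the logarithm.

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{L}]
Let $m\in J$ and $0\le\frac1m-\frac1\rho<\frac12$. The Gagliardo-Nirenberg inequality and \eqref{smooth} show that $S(t)\div F\in L^\rho_\sigma$ and
\begin{equation}\label{LpLq}
\|S(t)\div F\|_\rho\le Ct^{-\frac12-\frac1m+\frac1\rho}\|F\|_m.
\end{equation}
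We also use the Hardy-Littlewood-Sobolev inequality: convolution with $|t|^{\alpha-1}$ maps $L^{s_1}(\R)$ to $L^{s_2}(\R)$ if $1<s_1<s_2<\infty$ and $\frac1{s_1}-\frac1{s_2}=\alpha$.

\emph{Step 1.} Extend $z$ to $(-1,0)$ by $z(t)=(1+t)S(-t)y_0$. By Theorem \ref{TStokes}, $g=\partial_tz+\mA z$ has norm at most $CN$ in $L^q(-1,T;\bW_{p'}')$. The field $F=\nabla\mA^{-1}g$ satisfies $g=-\div F$ in $\bW_{p'}'$. Since $z(-1)=0$, this gives \eqref{rep}.

Estimate \eqref{LpLq} with $m=p$ and $\rho=2p$ produces the kernel $t^{-1+1/(2p')}$. For $q\ge p'$ it is bounded by $Ct^{-1+1/(2q)}$ on $(0,T+1)$, with $C=1$ if $q=p'$. The latter kernel maps $L^q$ to $L^{2q}$. As every element of $\bW_{q,p}$ is a Stokes flow, (a) follows.

\emph{Step 2.} Define $m$ and $s_1$ by $\frac1m=\frac1{2r}+\frac1{2p}$ and $\frac1{s_1}=\frac1{2r'}+\frac1s$. Then $s_1>1$, and $m\in J$ because $m$ lies between $p$ and $r$. H\"older's inequality bounds $u\otimes w$ and $w\otimes u$ in $L^{s_1}(I;L^m)$ by $\|u\|_{X_r}\|w\|_Y$. Estimate \eqref{LpLq} with $\rho=2p$ produces the kernel $t^{-1+1/(2r')}$, which maps $L^{s_1}$ to $L^s$. This proves (b).

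\emph{Step 3.} Put $\Lambda w=\mK(u_1\otimes w+w\otimes u_2)$. Divide $I$ into
\[
n\le1+C(\|u_1\|_{X_r}+\|u_2\|_{X_r})^{2r'}
\]
consecutive intervals $I_j$ such that $C_0(\|1_{I_j}u_1\|_{X_r}+\|1_{I_j}u_2\|_{X_r})\le\frac12$. By (b), $\|\Lambda w\|_Y\le\frac12\|w\|_Y$ if $w$ is supported in one $I_j$. The value $\Lambda w(t)$ depends only on the restriction of $w$ to $(0,t)$. So, with $w_j=1_{I_j}w$, the equation $w-\Lambda w=h$ is equivalent to
\[
w_j-1_{I_j}\Lambda w_j=1_{I_j}\Big(h+\sum_{i<j}\Lambda w_i\Big),\qquad j=1,\dots,n.
\]
These equations have unique solutions, found one after another by Neumann series, and $\|w_j\|_Y\le2\|h\|_Y+\sum_{i<j}\|w_i\|_Y$. Hence $\|w_j\|_Y\le2^j\|h\|_Y$ and $\|w\|_Y\le2^{n+1}\|h\|_Y$, which proves (c).
\end{proof}

\end{document}
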